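\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\tN}{\mathsf N}
\newcommand{\tS}{\mathsf S}
\newcommand{\tW}{\mathsf W}
\newcommand{\tE}{\mathsf E}

\title{Tight Bounds for the Metropolis Process\\ on Planar and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skachkov and Dorn proved that on $n$-vertex graphs excluding a fixed minor, the single-vertex Metropolis process finds a $(1-\eps)$-approximate maximum independent set in $\exp(O(\eps^{-2}))\,n^2$ steps. Their theorem covers a general class of induced-subgraph problems. They asked whether the dependence on $n$ or on $\eps$ can be improved. We answer both questions. First, $\exp(O(\eps^{-2}))\,n$ steps suffice, and the guarantee extends from the best visited state to the last state. Second, $\exp(\Omega(\eps^{-2}))\,n$ steps are necessary for independent sets in planar graphs, even from the empty set and under any adaptive temperature schedule. For graphs with separators of size $O(s^{1-\eta})$, the tight bound is $\exp(\Theta(\eps^{-1/\eta}))\,n$.
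\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n\ge1$ vertices. A graph property $\Pi$ is \emph{admissible} if it is closed under induced subgraphs and disjoint unions and holds for all edgeless graphs. A vertex set is \emph{feasible} if it induces a graph with property $\Pi$, and $\OPT$ is the largest size of a feasible set. Examples are independent sets (where $\OPT=\alpha(G)$), induced forests, induced bipartite subgraphs, and induced subgraphs of maximum degree at most one.

The \emph{Metropolis process} starts at a feasible set $X_0$. In step $t$, an \emph{activity} $\lambda_t\in[1,\infty)$ is fixed, and then a uniformly random vertex $v$ is proposed. If $v\notin X_{t-1}$, it is added provided the result is feasible. If $v\in X_{t-1}$, it is deleted with probability $1/\lambda_t$. The resulting set is $X_t$.

An \emph{adaptive schedule} is any rule, possibly randomized, that chooses $\lambda_t$ from the graph and the history of the first $t-1$ steps. This includes constant activity, simulated annealing with any cooling schedule, and schedules with reheating.

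\subsection{Previous results}

The best previous upper bound is the main theorem of Skachkov and Dorn~\cite{SD}. For admissible $\Pi$, $H$-minor-free $G$, and a constant activity $\exp(O_H(1/\eps))$, the process visits a set of size at least $(1-\eps)\OPT$ within
\begin{equation}\label{eq:old}
\exp(O_H(\eps^{-2}))\;n\,\bigl(n+\log(1/\delta)\bigr)
\end{equation}
steps, with probability at least $1-\delta$. This answered a question of Chen, Mikulincer, Reichman and Wein~\cite{CMRW}, who had treated independent sets in forests. Skachkov and Dorn name two open directions: reducing the quadratic dependence on $n$, and improving the dependence on $\eps$. A natural target for the second is the time $2^{O(1/\eps)}n$ of Baker's algorithm for planar independent set~\cite{Baker}.

The only previous lower bound we know for unweighted planar graphs is in~\cite{CMRW}. For every $\zeta<1/4$, there are trees on which no \emph{non-adaptive} schedule is likely to find an exact optimum in $\exp(n^{\zeta})$ steps. In terms of accuracy, this gives $\exp(\Omega(\eps^{-\zeta}))$ at $\eps=\Theta(1/n)$. That paper also has lower bounds for adaptive schedules, but on graph families that exclude no fixed minor.

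\subsection{New results}

For $\gamma\ge1$ and $0<\eta<1$, let $\cS(\gamma,\eta)$ be the class of graphs in which every set $U$ of $s\ge1$ vertices has a partition $U=U_1\cup S\cup U_2$ such that
\begin{equation}\label{eq:sep}
|S|\le\gamma s^{1-\eta},\qquad |U_1|,|U_2|\le 2s/3,\qquad\text{no edge joins $U_1$ to $U_2$.}
\end{equation}
By the theorem of Alon, Seymour and Thomas~\cite{AST}, all $H$-minor-free graphs belong to $\cS(|V(H)|^{3/2},1/2)$.

\begin{theorem}[Linear upper bound]\label{thm:upper}
For all $\gamma,\eta$ there are constants $C_0,C$ with the following property. Let $\Pi$ be admissible, $G\in\cS(\gamma,\eta)$ and $\eps,\delta\in(0,1)$. Run the process with constant activity $\lambda=\exp(C_0/\eps)$ from any feasible set. For every integer
\[
M\ \ge\ \exp(C\eps^{-1/\eta})\;n\,\log(2/\delta)
\]
we have
\[
\Prb\Bigl\{\max_{t\le M}|X_t|\ge(1-\eps)\OPT\Bigr\}\ge1-\delta,
\qquad
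\Prb\bigl\{|X_M|\ge(1-\eps)\OPT\bigr\}\ge1-\delta-e^{-n}.
\]
In particular, $\exp(O_H(\eps^{-2}))\,n\log(2/\delta)$ steps suffice on $H$-minor-free graphs.
\end{theorem}

\begin{theorem}[Matching lower bound]\label{thm:lower}
Consider independent sets, with $X_0=\varnothing$.
\begin{enumerate}
\item[(a)] There are constants $\kappa,C,\eps_0>0$ such that for all $0<\eps\le\eps_0$ and $n\ge C\eps^{-2}$ there is an $n$-vertex planar graph $G$ on which every adaptive schedule satisfies
\[
\Prb\bigl\{|X_t|\ge(1-\eps)\alpha(G)\text{ for some }t\le\exp(\kappa\eps^{-2})\,n\bigr\}\le\exp(-\kappa/\eps).
\]
\item[(b)] For every $\eta\in(0,1)$, the same holds for a graph in $\cS(37,\eta)$, with $\eps^{-1/\eta}$ in place of $\eps^{-2}$ and with probability bound $\exp(-\kappa\eps^{1-1/\eta})$. Here the constants depend on $\eta$.
\end{enumerate}
\end{theorem}

Thus, for small $\eps$, $n\ge C\eps^{-2}$ and constant success probability, the worst-case number of steps on planar graphs is
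\[
\exp(\Theta(\eps^{-2}))\;n .
\]
The same holds on $H$-minor-free graphs for every nonplanar $H$. A constant activity attains this bound, and no schedule matches Baker's algorithm. Taking $\eps=\sqrt{C/n}$ in Theorem~\ref{thm:lower}(a) also gives a bound for exact optimization.

\begin{corollary}
There are $n$-vertex planar graphs on which, under every adaptive schedule, the process started at $\varnothing$ needs $2^{\Omega(n)}$ steps to find a maximum independent set, with probability $1-e^{-\Omega(\sqrt n)}$.
\end{corollary}

In contrast, this problem can be solved in time $2^{O(\sqrt n)}$~\cite{LT}.

The product $n\log(1/\delta)$ in Theorem~\ref{thm:upper} is also necessary. On a star, start from the independent set consisting of the centre. Under any schedule, nothing changes for $M$ steps with probability at least $(1-1/n)^M$.

\subsection{Ideas and credit}

The upper bound replaces the spectral estimate of~\cite{SD} by entropy dissipation. This method goes back to Holley~\cite{Holley}. It was applied to optimization by Liu, Mohanty, Raghavendra, Rajaraman and Wu~\cite{LMRRW} and by Davies and Tan~\cite{DT}. We cut the graph into small pieces in the manner of Frederickson~\cite{Fred}. Inside a piece we use the conversion paths and the path comparison of~\cite{SD}. The obstacle to a linear bound is that one vertex may border very many pieces. We handle it by comparing the laws of the process at two different times, so that moves at boundary vertices are never charged to the dissipation.

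For the lower bound we build a planar graph with $O(m^2)$ vertices, of which $6m$ are called centres. Every good solution contains more than $m$ centres. Each centre is the middle of a subdivided star, the gadget used for trees in~\cite{CMRW}. The star locks its centre out, and the lock fails with probability $e^{-\Omega(Km)}$ per unit of a suitable clock, where $K$ is a large constant. The centres are joined through a unique-neighbour expander, as in low-density parity-check codes~\cite{Gallager,SS}. While few centres are unlocked, one of them can be expelled by $O(m)$ exchanges of one vertex for another. On the same clock this has probability $e^{-O(m)}$, whatever the schedule. Accumulating $\Omega(m)$ unlocked centres therefore takes time $e^{\Omega(m^2)}$.

To make the graph planar we use a crossover gadget in the tradition of~\cite{GJS,HD}. Ours has to work from \emph{every} independent set, because a high temperature can produce any local configuration. We make no attempt to optimize constants.

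\section{Consequences of separators}

In this section and the next, $G\in\cS(\gamma,\eta)$, $\Pi$ is admissible, and implicit constants depend only on $\gamma$ and $\eta$. Put
\[
w(s)=\frac{\gamma s^{1-\eta}}{1-(2/3)^{1-\eta}},\qquad\text{so that}\qquad w(s)=\gamma s^{1-\eta}+w(2s/3).
\]
Part (ii) of the next lemma is the conversion lemma of~\cite{SD}, in the form we need.

\begin{lemma}\label{lem:order}
Let $U\subseteq V$ and $|U|=s$.
\begin{enumerate}
\item[(i)] $U$ has a linear order in which every initial segment has at most $w(s)$ vertices with a neighbour in the rest of $U$.
\item[(ii)] Any two feasible sets $I,J\subseteq U$ are joined by a path of single-vertex additions and deletions through feasible subsets of $U$ of size at least $\min\{|I|,|J|\}-w(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $s$; the case $s=0$ is trivial. Take a partition as in~\eqref{eq:sep}.

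For (i), list $S$ first, then $U_1$ and $U_2$ in their inductive orders. An initial segment has at most $|S|+w(2s/3)\le w(s)$ vertices with a neighbour in the rest of $U$.

For (ii), let $e_i=|J\cap U_i|-|I\cap U_i|$, and number the parts so that $e_1\ge e_2$. Delete $I\cap S$, convert $I\cap U_1$ to $J\cap U_1$, convert $I\cap U_2$ to $J\cap U_2$, and add $J\cap S$. Each state is a subset of $I$, a subset of $J$, or a union of feasible subsets of $U_1$ and $U_2$, so it is feasible. The sizes before, between and after the two conversions are
\[
|I\setminus S|,\qquad |I\setminus S|+e_1,\qquad |I\setminus S|+e_1+e_2=|J\setminus S|.
\]
Since $e_1\ge e_2$, the middle number is at least the smaller of the other two. So all three are at least $\min\{|I|,|J|\}-|S|$. During a conversion the size drops at most $w(2s/3)$ further.
\end{proof}

For $P\subseteq V$, let $\partial P$ be the set of vertices outside $P$ with a neighbour in $P$.

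\begin{lemma}\label{lem:pieces}
There are constants $K_0,r_0$ such that for every integer $r\ge r_0$ the set $V$ can be partitioned into a set $Z$ and nonempty \emph{pieces} $P_1,P_2,\dots$, with no edges between different pieces, such that
\[
|P_j|\le r,\qquad|\partial P_j|\le K_0r^{1-\eta},\qquad |Z|+\sum_j|\partial P_j|\le K_0nr^{-\eta}.
\]
\end{lemma}

\begin{proof}
If $n\le r$, take $P_1=V$. Otherwise put $K_1=2\gamma/((4/3)^\eta-1)$, and choose $r_0$ with $\gamma r_0^{-\eta}\le1/12$ and $3K_1r_0^{-\eta}\le1$.

Starting from $V$, repeatedly replace a set of size $s>r$ by the two sets $U_1\cup S$ and $U_2\cup S$ from~\eqref{eq:sep}. Their sizes $s_1,s_2$ lie in $[s/3,3s/4]$, and $s\le s_1+s_2\le s+\gamma s^{1-\eta}$. Call the final sets \emph{regions}. Their sizes lie in $[r/3,r]$, and every vertex and every edge lies within some region.

We claim that the regions descending from a set of size $s$ have total size at most
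\[
(1+3K_1r^{-\eta})s-K_1s^{1-\eta}.
\]
For a region this holds because $s\ge r/3$. For a set that is split, it follows by induction from $s_1+s_2\le s+\gamma s^{1-\eta}$ and
\[
K_1\bigl(s_1^{1-\eta}+s_2^{1-\eta}\bigr)\ge K_1(4/3)^\eta s^{1-\eta}=(K_1+2\gamma)s^{1-\eta}.
\]
Hence $\sum_R|R|\le n+3K_1nr^{-\eta}\le 2n$, and there are $O(n/r)$ regions $R$. Let $Z_0$ be the set of vertices in two or more regions. Then $\sum_R|R\cap Z_0|\le2(\sum_R|R|-n)=O(nr^{-\eta})$.

Put $h=\lceil w(r)\rceil$. Order each region $R$ by Lemma~\ref{lem:order}(i), and cut it into at most $1+|R\cap Z_0|/h$ intervals, each with at most $h$ vertices of $Z_0$. There are $O(n/r)$ intervals in all. For an interval $L$ of $R$, let $P$ consist of the vertices of $L\setminus Z_0$ that have no neighbour in the part of $R$ after $L$. Then $|L\setminus P|\le2h$.

A vertex of $P$ lies in no other region, so all its neighbours are in $R$. Thus $\partial P$ consists of vertices of $L\setminus P$ and at most $h$ vertices before $L$, which gives $|\partial P|\le3h$. The nonempty sets $P$ are disjoint and pairwise nonadjacent. Take them as the pieces. Then $|Z|+\sum_j|\partial P_j|\le5h\cdot O(n/r)=O(nr^{-\eta})$.
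\end{proof}

Apply the lemma with a constant $r$ for which $K_0r^{-\eta}\le1/2$, and pick one vertex from each piece. This gives an independent set of size at least $n/(2r)$. Hence
\begin{equation}\label{eq:linear}
\OPT\ge a_0n\qquad\text{for a constant }a_0=a_0(\gamma,\eta)\in(0,1].
\end{equation}

\section{Proof of Theorem~\ref{thm:upper}}

Put $\theta=a_0\eps/20$ and $\lambda=e^{6/\theta}$, so $C_0=120/a_0$. Apply Lemma~\ref{lem:pieces} with the least integer $r\ge r_0$ such that $K_0r^{-\eta}\le\theta$. Then $r=O(\eps^{-1/\eta})$.

We first work in continuous time. Each vertex independently receives \emph{addition marks} at rate $1$ and \emph{deletion marks} at rate $1/\lambda$. An addition mark adds the vertex if the result is feasible, and a deletion mark removes it if it is present. This chain has the same law as the Metropolis process with steps taken at the times of an independent Poisson process of rate $n$. It is irreducible, and reversible with respect to $\pi(x)\propto\lambda^{|x|}$. Let $\mu_t$ be its law at time $t$, and put $f_t=\mu_t/\pi$ and $\phi_t=\sqrt{f_t}$.

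For $P\subseteq V$ and a function $\phi$ on feasible sets, define
\[
\cD_P(\phi)=\sum_{v\in P}\ \sum_{\substack{x\not\ni v\\ x+v\text{ feasible}}}\pi(x)\bigl(\phi(x+v)-\phi(x)\bigr)^2,
\]
where $x+v=x\cup\{v\}$. The pieces are disjoint, so $\sum_j\cD_{P_j}\le\cD_V$.

The relative entropy $\mathcal H(t)=\sum_x\pi(x)f_t(x)\log f_t(x)$ is continuous and nonnegative. Since $\pi(x)\ge(1+\lambda)^{-n}$, we have $\mathcal H(0)\le n\log(1+\lambda)$. For $t>0$, reversibility gives
\[
-\mathcal H'(t)=\sum_{v,x}\pi(x)\bigl(f_t(x+v)-f_t(x)\bigr)\log\frac{f_t(x+v)}{f_t(x)}\ \ge\ 4\cD_V(\phi_t).
\]
Here the sum is over the same pairs as in $\cD_V$, and we used $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$. Therefore
\begin{equation}\label{eq:budget}
\int_0^\infty\cD_V(\phi_t)\,dt\le n\log(1+\lambda).
\end{equation}

For a piece $P$, fix a largest feasible set $O_P\subseteq P$, and let
\[
\cB_P=\bigl\{x:\ |O_P|-|x\cap P|>|\partial P|+\theta\,|P\cup\partial P|\bigr\}.
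\]
The next lemma bounds the probability of $\cB_P$ at time $t$ by the dissipation at time $t+1$. It uses only moves inside $P$.

\begin{lemma}\label{lem:local}
There is $\Lambda=\exp(O(\eps^{-1/\eta}))$ such that, for every piece $P$ and every $t\ge0$,
\[
\mu_t(\cB_P)\le\theta+\Lambda\,\cD_P(\phi_{t+1}).
\]
\end{lemma}

\begin{proof}
Write $b=|\partial P|$, $s=|P\cup\partial P|$, $O=O_P$ and $\phi=\phi_{t+1}$. Let $\cB'$ be the set of states in $\cB_P$ that are disjoint from $\partial P$.

Suppose that during $(t,t+1]$ every vertex of $\partial P$ receives exactly one deletion mark, and there are no other marks on $P\cup\partial P$. This event is independent of the state at time $t$ and has probability $e^{-s(1+1/\lambda)}\lambda^{-b}$. It empties $\partial P$ and leaves $P$ unchanged. Hence
\begin{equation}\label{eq:twotimes}
\mu_t(\cB_P)\le e^{2s}\lambda^b\,\mu_{t+1}(\cB').
\end{equation}

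By admissibility, the states disjoint from $\partial P$ are exactly the unions $y\cup\sigma$ of feasible sets $y\subseteq V\setminus(P\cup\partial P)$ and $\sigma\subseteq P$. Let $\cD_{P,y}$ be the sum of those terms of $\cD_P(\phi)$ that have $x\setminus P=y$. For $y\cup\sigma\in\cB'$,
\begin{equation}\label{eq:split}
\mu_{t+1}(y\cup\sigma)\le2\pi(y\cup\sigma)\phi(y\cup O)^2+2\pi(y\cup\sigma)\bigl(\phi(y\cup\sigma)-\phi(y\cup O)\bigr)^2 .
\end{equation}

The integer $|O|-|\sigma|-b$ exceeds $\theta s$, so it is at least $(1+\theta s)/2$. The first term of~\eqref{eq:split} is therefore at most
\[
2\lambda^{-b-(1+\theta s)/2}\mu_{t+1}(y\cup O)=2\lambda^{-b}e^{-3/\theta}e^{-3s}\mu_{t+1}(y\cup O).
\]

For the second term, take the path from $\sigma$ to $O$ given by Lemma~\ref{lem:order}(ii), erase its loops, and add $y$ to each state. The path has at most $2^s$ edges, and each state $x$ on it has $\pi(x)\ge\lambda^{-w(r)}\pi(y\cup\sigma)$. By the Cauchy--Schwarz inequality, the second term is at most $2\cdot2^s\lambda^{w(r)}\cD_{P,y}$.

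Sum over the at most $2^s$ choices of $\sigma$ and over all $y$, and apply~\eqref{eq:twotimes}:
\[
\mu_t(\cB_P)\le2(2/e)^se^{-3/\theta}+2(4e^2)^s\lambda^{b+w(r)}\cD_P(\phi).
\]
The first term is at most $\theta$. The coefficient of the second is $\exp(O(r+r^{1-\eta}/\eps))$, which is $\exp(O(\eps^{-1/\eta}))$.
\end{proof}

Let $\Delta(x)=\OPT-|x|\ge0$. Subsets of feasible sets are feasible, so $\OPT\le|Z|+\sum_j|O_{P_j}|$. Also $|Z|+\sum_j|\partial P_j|\le\theta n$ and $\sum_j|P_j\cup\partial P_j|\le2n$. It follows that
\[
\Delta(x)\le|Z|+\sum_j\bigl(|O_{P_j}|-|x\cap P_j|\bigr)\le3\theta n+\sum_j|P_j|\,\mathbf 1\{x\in\cB_{P_j}\}.
\]
Lemma~\ref{lem:local} now gives $\E_{\mu_t}\Delta\le4\theta n+r\Lambda\,\cD_V(\phi_{t+1})$.

Put $T=r\Lambda\log(1+\lambda)/\theta=\exp(O(\eps^{-1/\eta}))$. By~\eqref{eq:budget}, some $t\le T$ has $\E_{\mu_t}\Delta\le5\theta n$. By Markov's inequality, $\Delta\le10\theta n$ at this time with probability at least $1/2$. Also by Markov's inequality, at most $4nT$ steps have been taken by then with probability at least $3/4$.

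So, from every initial state, the discrete process reaches $\{\Delta\le10\theta n\}$ within $\lceil4nT\rceil$ steps with probability at least $1/4$. By the Markov property, it does so within $\lceil4nT\rceil\lceil4\log(1/\delta)\rceil$ steps with probability at least $1-\delta$. For $C$ large enough this number is at most $M$. Since $20\theta n\le\eps\,\OPT$ by~\eqref{eq:linear}, the first claim of the theorem follows.

For the second claim, let $\Delta(x)\le10\theta n$ and $\Delta(y)>20\theta n$. Stationarity of $\pi$ gives, for every $i\ge0$,
\[
\Prb_x\{X_i=y\}\le\pi(y)/\pi(x)\le\lambda^{-10\theta n}=e^{-60n}.
\]
There are at most $2^n$ states $y$, so $\Prb_x\{\Delta(X_i)>20\theta n\}\le e^{-n}$. Apply the strong Markov property at the first visit to $\{\Delta\le10\theta n\}$. \qed

\section{The hard graphs}\label{sec:graphs}

From now on, states are independent sets. A vertex is \emph{occupied} if it belongs to the current set, and \emph{vacant} otherwise. Suppose that $y$ is vacant and has at most one occupied neighbour. The \emph{move to $y$} removes that neighbour, if there is one, and occupies $y$. We write $x\to y$ when the removed neighbour is $x$. Moves preserve independence and never decrease the size of the set.

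\subsection{A crossover that works from every state}

A \emph{cell} has four \emph{terminals} $\tN,\tS,\tW,\tE$ and six \emph{inner vertices}. The inner vertices form two triangles
\[
\{p_{\tN\tW},p_{\tN\tE},z_\tN\},\qquad\{p_{\tS\tW},p_{\tS\tE},z_\tS\},
\]
joined by the edge $z_\tN z_\tS$. Each $p_{XY}$ is also adjacent to the terminals $X$ and $Y$. Inner vertices have no other neighbours. The terminals $\tN,\tS$ are \emph{opposite}, and so are $\tW,\tE$. To draw a cell without crossings, put one triangle above the other with the edge $z_\tN z_\tS$ between them, and put each terminal in the compass direction that names it.

\begin{lemma}\label{lem:cell}
From any independent set, each of the following can be done by moves to inner vertices of a cell.
\begin{enumerate}
\item[(a)] If a terminal is vacant, both inner neighbours of the opposite terminal can be made vacant, without changing any terminal.
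\item[(b)] If two opposite terminals are occupied and a third terminal is vacant, either of the first two can be vacated, without changing any other terminal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry it suffices to treat $\tE$ and $\tS$. Let $\tE$ be vacant. If $p_{\tN\tW}$ is occupied, then $\tN$ and $z_\tN$ are vacant, and we move $p_{\tN\tW}\to p_{\tN\tE}$. Likewise, if $p_{\tS\tW}$ is occupied, we move $p_{\tS\tW}\to p_{\tS\tE}$.

Let $\tS$ be vacant. At most one of $p_{\tN\tW},p_{\tN\tE}$ is occupied; by symmetry suppose it is $p_{\tN\tW}$. Then $\tW$ is vacant. If $z_\tS$ is occupied, move $z_\tS\to p_{\tS\tW}$. Then move $p_{\tN\tW}\to z_\tN$.

(b) All four $p$-vertices are vacant. Let $X$ be the terminal to be vacated, $Y$ the vacant terminal, and $p$ their common inner neighbour. If the $z$-vertex in the triangle of $p$ is occupied, move it to the other $z$-vertex. Then move $X\to p$.
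\end{proof}

The \emph{crossover} consists of vertices $v_0,\dots,v_6$, $u_1,\dots,u_6$, $g,h,g',h'$, the edges $gh$, $g'h'$ and $u_iv_i$ $(1\le i\le6)$, and six cells. Cell $i$ has terminals $\tW=v_{i-1}$, $\tE=u_i$ and
\[
(\tN,\tS)=\begin{cases}(h,g')&i=1,2,\\ (h,h')&i=3,4,\\ (g,h')&i=5,6.\end{cases}
\]
The crossover has $53$ vertices. Its \emph{ports} are the two opposite pairs $v_0,v_6$ and $g,g'$. Only ports will have neighbours outside the crossover.

Place $v_0$, cell $1$, $u_1$, $v_1$, cell $2,\dots,u_6,v_6$ from left to right. Place $h$ above cells $1$--$4$ and $g$ above cells $5$--$6$. Place $g'$ below cells $1$--$2$ and $h'$ below cells $3$--$6$. This gives a plane drawing with the ports on the outer face, in the cyclic order $v_0,g,v_6,g'$.

\begin{lemma}\label{lem:cross}
\begin{enumerate}
\item[(a)] The crossover has an independent set of size $21$. Every independent set of the crossover that contains no port has size at most $19$.
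\item[(b)] From any independent set in which a port is vacant, the opposite port can be made vacant by moves to non-port vertices of the crossover.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Occupy $v_0,\dots,v_6,g,g'$. Each cell then has vacant terminals $X\in\{\tN,\tS\}$ and $Y\in\{\tW,\tE\}$. Add $p_{XY}$ and the $z$-vertex of the other triangle. This gives $9+12=21$ vertices.

A set without ports has at most six of the vertices $u_i,v_i$, and at most two inner vertices in each cell. If it contains at most one of $h,h'$, its size is at most $19$. If it contains both, then cells $3$ and $4$ have at most one occupied inner vertex each, and its size is at most $18$.

(b) Cells $2j-1$ and $2j$ share their terminals $\tN$ and $\tS$. The terminal $\tE$ of the first is adjacent to the terminal $\tW$ of the second, so one of these two is vacant. Lemma~\ref{lem:cell}(b), applied in the corresponding cell, gives:
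\begin{itemize}
\item[$(*)$] If the terminals $\tN$ and $\tS$ of a cell are both occupied, either can be vacated without changing any other terminal.
\end{itemize}

\emph{From $g'$ to $g$.} Let $g'$ be vacant and $g$ occupied. If $h'$ is occupied, apply $(*)$ to cell $5$. Otherwise the terminal $\tS$ is vacant in each of cells $1$--$4$. By Lemma~\ref{lem:cell}(a) we can vacate all inner neighbours of $h$. Then move $g\to h$.

\emph{From $g$ to $g'$.} Let $g$ be vacant and $g'$ occupied. If $h$ is occupied, apply $(*)$ to cell $1$. Otherwise apply Lemma~\ref{lem:cell}(a) in cells $3$--$6$, and move $g'\to h'$.

\emph{From $v_0$ to $v_6$.} Proceed for $i=1,\dots,6$. Suppose $v_{i-1}$ is vacant and $v_i$ is occupied. Vacate the inner neighbours of $u_i$ by Lemma~\ref{lem:cell}(a), and move $v_i\to u_i$.

\emph{From $v_6$ to $v_0$.} Proceed for $i=6,\dots,1$. Suppose $v_i$ is vacant and $v_{i-1}$ is occupied, and work in cell $i$. By $(*)$ we may assume that $\tN$ or $\tS$ is vacant. If $p_{\tN\tE}$ and $p_{\tS\tE}$ are both occupied, move $p_{\tN\tE}\to z_\tN$. Now $u_i$ has at most one occupied neighbour. Move to $u_i$ unless it is already occupied. Then $\tW$ and $\tE$ are both occupied, and Lemma~\ref{lem:cell}(b) vacates $\tW=v_{i-1}$.
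\end{proof}

\subsection{The construction}

The following fact is standard (compare~\cite{Gallager}). We include the short proof.

\begin{lemma}\label{lem:expander}
For every integer $m\ge1$ there is a bipartite graph $\Gamma$ with parts $A,B$ such that $|A|=6m$, $|B|=3m$, vertices of $A$ have degree $3$, vertices of $B$ have degree $6$, and the following holds with $q=m/10^4$. For every nonempty $U\subseteq A$ with $|U|\le q$, some vertex of $B$ has exactly one neighbour in $U$.
\end{lemma}

\begin{proof}
Take three independent uniformly random partitions of $A$ into $m$ labelled blocks of size $6$. Let $B$ be the set of the $3m$ blocks, each adjacent to its elements. Singletons $U$ satisfy the claim. A set $U$ of size $2\le s\le q$ violates it only if, in each partition, $U$ is covered by $j=\lfloor s/2\rfloor$ blocks. For one partition this has probability at most
\[
\binom mj(j/m)^s\le e^j(j/m)^{s-j}\le\Bigl(\frac{es}{2m}\Bigr)^{s/2}.
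\]
The expected number of violating sets is therefore at most
\[
\sum_{2\le s\le q}\Bigl(\frac{6em}s\Bigr)^s\Bigl(\frac{es}{2m}\Bigr)^{3s/2}\le\sum_{2\le s\le q}\bigl(26\sqrt{s/m}\bigr)^s\le\sum_{s\ge2}0.26^s<1.\qedhere
\]
\end{proof}

Let $K$ be a large absolute integer constant, to be fixed in Proposition~\ref{prop:stuck}. For integers $m,\ell\ge1$, put $k=K\ell$. An \emph{$(m,\ell)$-graph} $Q$ is obtained from $\Gamma$ as follows. We call the vertices of $A$ \emph{centres}.
\begin{enumerate}
\item Attach $k$ \emph{legs} to each centre $a$. A leg is a pair of new vertices $x,y$ with edges $ax$ and $xy$. We call $x$ its \emph{near vertex} and $y$ its \emph{far vertex}.
\item Replace each edge $ab$ of $\Gamma$, where $a\in A$, by a \emph{wire}, which is a path
\[
a,\ c_0,\ d_1,\ c_1,\ d_2,\ \dots,\ c_{\ell-1},\ d_\ell,\ c_\ell=b.
\]
\item Choose some number $\chi\ge0$ of disjoint pairs among the vertices $d_i$ with $i<\ell$, the two vertices of a pair lying on different wires. Replace each pair by a crossover. The two former neighbours of one vertex of the pair are joined to $v_0$ and $v_6$ respectively, and those of the other to $g$ and $g'$ respectively.
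\end{enumerate}
There are $18m$ wires, and $\chi\le9m\ell$. Hence $Q$ has at most $C_2m\ell$ vertices, where $C_2$ depends only on $K$.

\emph{If $\ell=18m$, then $Q$ can be chosen planar.} Indeed, draw $\Gamma$ with straight edges in general position. Each edge has fewer than $18m$ crossings. Subdivide the edges so that, at each crossing point, each of the two wires has a vertex $d_i$ with $i<\ell$. Replace a small disk around each crossing point by the plane drawing of the crossover. The legs create no crossings.

Write $N[R]$ for the union of a vertex set $R$ and its neighbours.

\begin{lemma}\label{lem:ops}
Consider a wire from $a$ to $b$. From any independent set of $Q$, each of the following can be done by moves.
\begin{enumerate}
\item[(i)] If $a$ is vacant, occupy $c_0$.
\item[(ii)] If $c_{i-1}$ is occupied and $1\le i<\ell$, occupy $c_i$.
\item[(iii)] If $c_{\ell-1}$ is occupied on five of the six wires ending at $b$, occupy $b$.
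\item[(iv)] If $c_i$ is occupied and $1\le i\le\ell$, occupy $c_{i-1}$.
\end{enumerate}
Each operation uses only moves to vertices of a set $R$ that does not depend on the state. This set contains no centre and has $|N[R]|\le55$. No move to a vertex of $R$ removes a vertex $c_j$ of any wire.
\end{lemma}

\begin{proof}
In (i) and (iii) the target has at most one occupied neighbour, and $R$ consists of the target alone. The same applies in (ii) and (iv) if $d_i$ was not replaced, since the target has degree two and $d_i$ is vacant.

If $d_i$ was replaced by a crossover, the port next to the given occupied vertex is vacant. Vacate the opposite port by Lemma~\ref{lem:cross}(b). The target then has at most one occupied neighbour. Here $R$ consists of the target and the non-port vertices of the crossover, so $|N[R]|\le53+2$. In every case, no vertex of $R$ is adjacent to any $c_j$.
\end{proof}

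\begin{lemma}\label{lem:gap}
Every independent set $I$ of $Q$ satisfies $|I|\le\alpha(Q)-3m+|I\cap A|$.
\end{lemma}

\begin{proof}
Start from $I\setminus A$ and apply operations (i) and (ii) along every wire. The size does not decrease. At the end $c_0,\dots,c_{\ell-1}$ are occupied on all wires, so all centres, all ports and all vertices $d_i$ are vacant. Counting wires, crossovers, legs and $B$, and using Lemma~\ref{lem:cross}(a), we get
\[
|I\setminus A|\le18m\ell+19\chi+6mk+3m.
\]
On the other hand, take all unreplaced vertices $d_i$, an independent set of size $21$ in each crossover, all far vertices, and all centres. This set is independent, so
\[
\alpha(Q)\ge(18m\ell-2\chi)+21\chi+6mk+6m.
\]
Subtracting proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Let $G$ be an $n$-vertex graph that is the disjoint union of an $(m,\ell)$-graph $Q$ and any other graph. Fix an adaptive schedule, and start from the empty set. In Sections~\ref{sec:locks}--\ref{sec:drift}, ``centre'' means a centre of $Q$.

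\subsection{A clock for deletions}

Give each vertex three independent Poisson processes of rate one, whose points are its \emph{addition}, \emph{deletion} and \emph{idle marks}. Let $\lambda(t)$ be the activity that, at time $t$, has been chosen for the next step. Define the \emph{clock}
\[
\tau(t)=\int_0^t\frac{ds}{\lambda(s)}.
\]
By time $t$, the addition processes have been read up to $t$, the deletion processes up to $\tau(t)$, and the idle processes up to $t-\tau(t)$. An addition mark at $v$ occupies $v$ if no neighbour is occupied. A deletion mark vacates $v$. An idle mark does nothing.

Count as a \emph{step} each addition mark at a vacant vertex and each deletion or idle mark at an occupied vertex. Between steps $\lambda(t)$ is constant. Each vertex is proposed at rate one, and a proposed occupied vertex is deleted with probability $1/\lambda(t)$. So the steps form the Metropolis process with the given schedule, and their times form a Poisson process of rate $n$.

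The theorem concerns a fixed finite number of steps. We set the activity to $1$ after them, so that $\tau(t)\to\infty$. Since $\lambda(t)\ge1$, \emph{the clock never runs faster than time}. By memorylessness, at any finite stopping time the unread parts of all the processes are independent Poisson processes of rate one, independent of the history.

Let $P$ be a vertex set. A vertex $y\in P$ \emph{wins the race on $P$} started at a given time if the first subsequent addition mark in $P$ is at $y$ and comes within time $1/2$. In that case it also comes within half a unit of the clock.

\begin{lemma}\label{lem:race}
Condition on the history up to a finite stopping time $\sigma$ and on the entire deletion processes. Let $P_1,P_2,\dots$ be disjoint vertex sets, and let $y_i\in P_i$ and $\tau_i\ge\tau(\sigma)$, all determined by this information. Start a race on $P_i$ when the clock reaches $\tau_i$. Then the events that $y_i$ wins the race on $P_i$ are independent, with probabilities $(1-e^{-|P_i|/2})/|P_i|$.
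\end{lemma}

\begin{proof}
Under the conditioning, the addition processes after $\sigma$ are still independent Poisson processes, and the races start at stopping times. When race $i$ starts, replace the unread parts of the addition processes on $P_i$ by fresh independent copies. By memorylessness this does not change the law of the system. The outcome of race $i$ is now a function of its own fresh copies alone. This gives independence and the stated probabilities.
\end{proof}

\subsection{Locks}\label{sec:locks}

For an integer $j\ge0$, \emph{window} $j$ is the period during which the clock runs from $j$ to $j+1$. A centre is \emph{locked} if at least $k/50$ of its near vertices are occupied.

A leg with near vertex $x$ and far vertex $y$ is \emph{renewed} in a window if all of the following hold:
\begin{itemize}
\item $x$ has no deletion mark in the window;
\item $y$ has a deletion mark in the first half of the window, measured by the clock;
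\item $x$ wins the race on $\{x,y\}$ started at the first such mark.
\end{itemize}
A centre \emph{fails} in a window if fewer than $k/50$ of its legs are renewed. It also fails if it is locked at the start and every near vertex occupied at the start receives a deletion mark in the window.

\begin{lemma}\label{lem:lock}
Given the history at the start of a window, the centres fail independently, each with probability at most $\rho:=2e^{-k/200}$. If a centre $a$ does not fail, then:
\begin{enumerate}
\item[(a)] if $a$ is locked at the start of the window, it is vacant throughout the window;
\item[(b)] if $a$ is vacant throughout the window, it is locked at the end.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:race}, the deletion marks and race outcomes of different legs are independent. Each leg is renewed with probability
\[
e^{-1}(1-e^{-1/2})(1-e^{-1})/2>1/25.
\]
By the Chernoff bound, fewer than $k/50$ legs are renewed with probability at most $e^{-k/200}$. The second kind of failure has probability at most $(1-e^{-1})^{k/50}\le e^{-k/200}$.

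In (a), some near vertex stays occupied throughout the window. In (b), consider a renewed leg. At the winning mark both $a$ and $y$ are vacant, so $x$ is occupied just after it. The mark falls within the window, and $x$ stays occupied until the window ends.
\end{proof}

In particular, a centre that is locked at the start of a window stays vacant, and is locked at the end of each window, for as long as it does not fail.

\begin{lemma}\label{lem:start}
If $k$ exceeds an absolute constant, then with probability at least $1-e^{-m}$ all but at most $q/2$ centres are vacant throughout window $0$ and locked at its end.
\end{lemma}

\begin{proof}
Call a centre $a$ \emph{shielded} if it has a leg $x,y$ such that $x$ has no deletion mark in window $0$, and the first addition mark at $x$ precedes the first addition marks at $y$ and at $a$. The process starts empty, so a shielded centre is vacant throughout window $0$. These events depend only on the underlying Poisson processes, on disjoint vertex sets. They are therefore independent for different centres.

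Transform the times of the first addition marks monotonically into uniform variables on $[0,1]$. Given that $a$ has value $u$, each leg independently shields $a$ with probability $e^{-1}(u-u^2/2)\ge u/(2e)$. So $a$ is unshielded with probability at most $\int_0^1e^{-ku/(2e)}\,du\le2e/k$.

The probability that more than $q/4$ centres are unshielded, or that more than $q/4$ centres fail in window $0$, is at most
\[
2^{6m}\bigl((2e/k)^{q/4}+\rho^{q/4}\bigr).
\]
Since $q=m/10^4$, this is at most $e^{-m}$ for large $k$. Now apply Lemma~\ref{lem:lock}(b).
\end{proof}

\subsection{Expelling a centre}

\begin{lemma}\label{lem:attempt}
There is an absolute constant $p_1>0$ with the following property. Suppose that at a finite stopping time a move to $y$ is possible, and that $N[\{y\}]\subseteq P$ with $|P|\le60$. Then, with conditional probability at least $p_1$, one of the following happens within one unit of the clock:
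\begin{enumerate}
\item[(1)] the first change of the state in $P$ is an addition;
\item[(2)] the first two changes of the state in $P$ are the deletion of the occupied neighbour of $y$ and the addition of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $y$ has an occupied neighbour $x$. Consider the following event. In the next unit of the clock there is exactly one deletion mark in $P$; it is at $x$ and lies in the first half of the unit; and $y$ wins the race on $P$ started at this mark. By Lemma~\ref{lem:race}, this event has probability
\[
\tfrac12e^{-|P|}\,(1-e^{-|P|/2})/|P|.
\]
On it, either a vertex of $P$ is added before the deletion mark, which gives (1), or (2) holds.

If $y$ has no occupied neighbour, require instead that $P$ has no deletion mark in the next unit of the clock and that $y$ wins the race on $P$ started immediately. This has twice the probability above, and it implies (1).
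\end{proof}

An \emph{attempt} at the move consists of waiting for (1) or (2), for at most one unit of the clock. It \emph{succeeds}, and ends, at the moment one of them occurs.

\begin{lemma}\label{lem:expel}
There is an absolute integer constant $C_1$, independent of $K$, with the following property. Suppose that at the start of a window the set $U$ of unlocked centres satisfies $1\le|U|\le q$. Then, with conditional probability at least $e^{-C_1\ell}$, either some centre fails in the next $C_1\ell$ windows, or fewer than $|U|$ centres are unlocked at the end of these windows.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expander}, choose $b\in B$ with exactly one $\Gamma$-neighbour $a^*$ in $U$. Its other five neighbours are locked. If one of these five becomes occupied during the procedure below, then it has failed, and we stop with the desired conclusion. Until then they are vacant.

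The procedure has $6\ell+1$ \emph{stages}, each an operation of Lemma~\ref{lem:ops}:
\begin{itemize}
\item on each of the five wires from the locked neighbours to $b$ in turn, occupy $c_0,\dots,c_{\ell-1}$ successively, by (i) and (ii);
\item occupy $b$, by (iii);
\item on the wire from $a^*$ to $b$, occupy $c_{\ell-1},\dots,c_0$ successively, by (iv).
\end{itemize}
The \emph{guards} of a stage are the target of the preceding stage and, until the stage that occupies $b$ has ended, the vertices $c_{\ell-1}$ of the wires already completed. There are at most five guards. No other earlier target needs to remain occupied.

In a stage with set $R$, let $P$ consist of $N[R]$ and the guards, so that $|P|\le60$. While the target is vacant, take a shortest sequence of moves to vertices of $R$ that occupies it, and attempt the first move of that sequence. A successful attempt removes no guard. So the hypothesis of the operation continues to hold, and such a sequence always exists. Its length depends only on the state in $P$ and is less than $2^{60}$.

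A success of type (1) increases the number of occupied vertices in $P$. A success of type (2) preserves this number and shortens the shortest sequence by one. Hence each stage ends after at most $61\cdot2^{60}$ successful attempts. By Lemma~\ref{lem:attempt}, with probability at least $p_1^{O(\ell)}$ we complete all stages, or stop at a failure, within $O(\ell)$ units of the clock. The implicit constants are absolute.

After the last stage, a neighbour $c_0$ of $a^*$ is occupied. With probability $e^{-2}$ it receives no deletion mark in the next two units of the clock. Then $a^*$ is vacant throughout a complete window. Choose $C_1$ so that $C_1\ell$ windows cover the whole procedure and the total probability is at least $e^{-C_1\ell}$. If no centre fails in these windows, Lemma~\ref{lem:lock} shows that $a^*$ and all centres outside $U$ are locked at their end.
\end{proof}

\subsection{Few centres are ever occupied at once}\label{sec:drift}

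\begin{proposition}\label{prop:stuck}
If $K$ is a sufficiently large absolute constant and $m\le e^\ell$, then with probability at least $1-2e^{-m}$ at most $m$ centres of $Q$ are occupied at each time $t\le e^{m\ell}$.
\end{proposition}

\begin{proof}
Group the windows after window $0$ into \emph{rounds} $0,1,2,\dots$ of $D=C_1\ell$ windows each. Let $Y_i$ be the number of unlocked centres at the start of round $i$. Let $F_i$ be the number of failures in that round, counted over all centres and windows. By Lemma~\ref{lem:lock}, $Y_{i+1}\le Y_i+F_i$, and at most $Y_i+F_i$ centres are occupied during round $i$. We condition on the history at the end of window $0$ and assume the conclusion of Lemma~\ref{lem:start}. Thus $Y_0\le q/2$.

Put
\[
p=e^{-C_1\ell},\qquad\omega=e^{k/400},\qquad\xi=12mD\rho\,\omega=24C_1m\ell\,e^{-K\ell/400}.
\]
Since $m\le e^\ell$, we can fix $K$ so large that Lemma~\ref{lem:start} applies and, for all $m,\ell$ in question,
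\[
\xi\le p/4,\qquad\omega\ge2,\qquad\omega^{q/2}\ge e^{3m\ell}.
\]
Given the history at the start of round $i$, Lemma~\ref{lem:lock} applied window by window gives
\begin{equation}\label{eq:F}
\E\,\omega^{F_i}\le(1+\rho\omega)^{6mD}\le1+\xi,\qquad\Prb\{F_i\ge1\}\le\xi.
\end{equation}

Let $\iota$ be the first $i$ with $Y_i+F_i>q$. Define $\Phi_i=\omega^{Y_i}$ for $i\le\iota$, and $\Phi_i=\omega^{Y_\iota+F_\iota}$ for $i>\iota$. Condition on the history at the start of round $i$, and suppose $i\le\iota$. Then $Y_i\le q$ and $\Phi_{i+1}\le\omega^{F_i}\Phi_i$.

If $Y_i=0$, then $\E\Phi_{i+1}\le1+\xi\le\Phi_i+1$. If $Y_i\ge1$, then Lemma~\ref{lem:expel} and~\eqref{eq:F} show that the event $\{F_i=0,\ Y_{i+1}<Y_i\}$ has probability at least $p-\xi$. On this event $\Phi_{i+1}\le\Phi_i/\omega$. Hence
\[
\E\Phi_{i+1}\le\Phi_i\Bigl(1+\xi-\bigl(1-\omega^{-1}\bigr)(p-\xi)\Bigr)\le\Phi_i.
\]
For $i>\iota$ the value of $\Phi_i$ no longer changes. Therefore $\E\Phi_J\le\omega^{q/2}+J$ for every $J$.

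If $\iota<J$, then $\Phi_J>\omega^q$. With $J=\lceil\omega^{q/2}\rceil$, Markov's inequality gives
\[
\Prb\{\iota<J\}\le3\omega^{-q/2}\le e^{-m}.
\]
So, except with total probability $2e^{-m}$, at most $q\le m$ centres are occupied at any moment until the clock reaches $1+JD$. Since $\tau(t)\le t$ and $J\ge e^{m\ell}$, this covers all times $t\le e^{m\ell}$.
\end{proof}

\subsection{Choosing the parameters}

Suppose that
\[
m\le e^\ell,\qquad\ell\le\frac1{4C_2\eps},\qquad n\ge C_2m\ell.
\]
Let $G$ consist of $\lfloor n/|V(Q)|\rfloor\ge n/(2C_2m\ell)$ disjoint copies of an $(m,\ell)$-graph $Q$, with isolated vertices added to reach $n$ vertices.

Proposition~\ref{prop:stuck} applies to each copy. By Markov's inequality, with probability at least $1-4e^{-m}$ its conclusion holds for at least half of the copies. No independence between copies is needed. By Lemma~\ref{lem:gap}, each such copy stays at least $2m$ below its optimum. So until time $e^{m\ell}$ the current set has size at most
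\[
\alpha(G)-\frac n{2C_2\ell}\le\alpha(G)-2\eps n<(1-\eps)\alpha(G).
\]
The number of steps taken by time $e^{m\ell}$ is Poisson with mean $ne^{m\ell}$. It is less than half its mean with probability at most $\exp(-ne^{m\ell}/8)\le e^{-m}$. Hence the discrete process satisfies
\begin{equation}\label{eq:final}
\Prb\bigl\{|X_t|\ge(1-\eps)\alpha(G)\text{ for some }t\le ne^{m\ell}/2\bigr\}\le5e^{-m}.
\end{equation}

\paragraph{Part (a).}
Take $m=\lfloor1/(72C_2\eps)\rfloor$ and $\ell=18m$, and choose $Q$ planar. For small $\eps$ we have $m=\Theta(1/\eps)$ and $m\ell=\Theta(\eps^{-2})$, so \eqref{eq:final} gives the claim.

\paragraph{Part (b).}
Take $\ell=\lfloor1/(4C_2\eps)\rfloor$ and $m=\lceil\ell^{1/\eta-1}\rceil$, and use no crossovers. For small $\eps$ we have $m\le e^\ell$, $m=\Theta(\eps^{1-1/\eta})$ and $m\ell=\Theta(\eps^{-1/\eta})$. So \eqref{eq:final} gives the claim once we check that $G\in\cS(37,\eta)$.

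Let $U$ be a set of $s\ge1$ vertices, and consider a largest component of $G[U]$. Delete one internal vertex from each wire that lies entirely in this component. The number of deleted vertices is at most
\[
\min\{18m,\ s/\ell\}\le(18m)^\eta(s/\ell)^{1-\eta}\le36s^{1-\eta}.
\]
Every cycle of $G$ contains a whole wire, so what remains of the component is a forest. Delete a centroid of its largest tree. Every remaining component of $G[U]$ now has at most $s/2$ vertices, and such components can be grouped into two sets of size at most $2s/3$. This proves~\eqref{eq:sep} with $\gamma=37$. \qed

\begin{thebibliography}{99}

\bibitem{AST}
N.~Alon, P.~Seymour and R.~Thomas.
A separator theorem for nonplanar graphs.
\emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM} 41 (1994), 153--180.

\bibitem{CMRW}
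Z.~Chen, D.~Mikulincer, D.~Reichman and A.~S. Wein.
Time lower bounds for the Metropolis process and simulated annealing.
\emph{APPROX/RANDOM 2025}, LIPIcs 353, 47:1--47:22. Results are quoted from arXiv:2312.13554.

\bibitem{DT}
E.~Davies and B.~Tan.
Large independent sets via neighborhood block dynamics, Glauber dynamics, and local occupancy.
arXiv:2611.02483, 2026.

\bibitem{Fred}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
\emph{SIAM J. Comput.} 16 (1987), 1004--1022.

\bibitem{Gallager}
R.~G. Gallager.
\emph{Low-Density Parity-Check Codes}. MIT Press, 1963.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{HD}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
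\emph{Theoret. Comput. Sci.} 343 (2005), 72--96.

\bibitem{Holley}
R.~Holley.
Free energy in a Markovian model of a lattice spin system.
\emph{Comm. Math. Phys.} 23 (1971), 87--99.

\bibitem{LT}
R.~J. Lipton and R.~E. Tarjan.
Applications of a planar separator theorem.
\emph{SIAM J. Comput.} 9 (1980), 615--627.

\bibitem{LMRRW}
K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman and D.~X. Wu.
Locally stationary distributions: A framework for analyzing slow-mixing Markov chains.
\emph{FOCS 2024}, 203--215.

\bibitem{SS}
M.~Sipser and D.~A. Spielman.
Expander codes.
\emph{IEEE Trans. Inform. Theory} 42 (1996), 1710--1722.

\bibitem{SD}
D.~Skachkov and Y.~Dorn.
Single-vertex Metropolis on minor-free graphs: A general EPTAS.
arXiv:2611.22023, 2026.

\end{thebibliography}
\end{document}
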